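\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sl}{\widetilde{\mathrm{Sl}}(2,\mathbb{R})}

\begin{document}

\title{Heterotic solitons with parallel torsion and arbitrary dilaton}
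\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact four-dimensional Heterotic solitons with parallel torsion, with no assumption on the dilaton $\varphi$. Their universal cover is a product $\R\times N$. Either $N$ belongs to an explicit list of homogeneous three-manifolds, or it is a three-sphere with a non-homogeneous metric built from a solution of a coupled vortex system. We prove that non-homogeneous solitons exist exactly in the range $\kappa|\varphi|^2<\frac13$, and that for $\varphi=0$ they form families with arbitrarily many parameters on $S^1\times S^3$. We also show that the hypothesis on the torsion cannot be removed: every $T^3$-bundle over the circle with semisimple monodromy of infinite order in $\mathrm{Sl}(3,\mathbb Z)$ carries a soliton with vanishing dilaton and non-parallel torsion. Finally, every compact non-flat soliton with vanishing dilaton fibres over the circle and satisfies a sharp integral bound.
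\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the compact solutions of the \emph{Heterotic soliton system}, introduced by Moroianu, Murcia and Shahbazi \cite{MMS} as the bosonic equations of Heterotic supergravity with trivial gauge group. Its unknowns are a Riemannian metric $g$, a closed 1-form $\varphi$ (the \emph{dilaton}) and a 1-form $\alpha$ on an oriented four-manifold $M$. For a fixed constant $\kappa>0$ it reads:
\begin{gather*}
\Ric^g+\nabla^g\varphi+\tfrac12\alpha\otimes\alpha-\tfrac12|\alpha|^2g+\kappa\,\mathfrak v(\mR_{\nabla^\alpha}\circ\mR_{\nabla^\alpha})=0\,,\qquad \dd\alpha=\varphi\wedge\alpha\,,\\
\delta^g\varphi+|\varphi|^2+\kappa|\mR_{\nabla^\alpha}|^2_{g,\mathfrak v}=|\alpha|^2\,,\qquad
\delta^g\alpha=\kappa\big(|\mR^+_{\nabla^\alpha}|^2_{g,\mathfrak v}-|\mR^-_{\nabla^\alpha}|^2_{g,\mathfrak v}\big)\,.
\end{gather*}
Here $\nabla^\alpha$ is the metric connection with torsion $-\ast\alpha$, and the quadratic terms are recalled in Section \ref{sec:system}. A solution is called \emph{null} if $\varphi=0$, and is said to have \emph{parallel torsion} if $\nabla^g\alpha=0$.

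Two classes of compact solitons are described in \cite{MMS}. Those with $\varphi=\alpha$ are flat or covered by $\R\times S^3$. The non-flat null solitons with parallel torsion satisfy $2\kappa|\alpha|^2\in\{1,2,3\}$ and are covered by $\R\times N$ \cite[Proposition 4.6, Theorem 4.9]{MMS}. For the value $3$ the factor $N$ is hyperbolic, and for the value $2$ it is $\Sl$ or $\mathrm E(1,1)$. For the value $1$ it is shown to carry an auxiliary Sasakian structure, but the manifolds and metrics that occur are not determined.

Later work has concentrated on dimension three, where the main classification results assume an additional Yang--Mills equation for the connection. Under that equation, the compact solitons are hyperbolic or Heisenberg manifolds if the torsion is skew \cite{MMS2}, or parallel and non-zero \cite{MPS1}; see also \cite{MPS2}. We work with the original system, without the additional equation.

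Our first result removes the assumption on the dilaton and identifies the geometry in the Sasakian case. It contains both classes of \cite{MMS}.

\begin{theorem}\label{thm:A}
Let $(g,\varphi,\alpha)$ be a Heterotic soliton with parallel torsion $\alpha\neq0$ on a compact four-manifold. Then $\varphi$ is a constant multiple of $\alpha$, the number $r=2\kappa(|\alpha|^2-|\varphi|^2)$ belongs to $\{0,1,2,3\}$, and the universal cover is a Riemannian product $\R\times N$, where:
\begin{enumerate}
\item If $r=0$ or $r=3$, then $N$ has constant curvature.
\item If $r=2$, then $N$ is $\Sl$ or $\mathrm E(1,1)$ with a left-invariant metric ($\varphi=0$), $S^2\times\R$ ($\kappa|\varphi|^2=1$), or a Berger sphere ($\kappa|\varphi|^2>1$).
\item If $r=1$, then $N$ is the Heisenberg group ($\varphi=0$) or $\mathrm{SU}(2)$ ($\varphi\ne0$) with a left-invariant metric, or else $\kappa|\varphi|^2<\frac13$ and $N$ is a three-sphere with a non-homogeneous vortex metric.
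\end{enumerate}
\end{theorem}

\noindent
Theorem \ref{thm:classification} lists the metrics and includes the converse. Vortex metrics are given by an explicit formula in terms of a solution of an elliptic system in two variables, see Definition \ref{def:vortex}. Our second result shows that they exist in the whole range allowed by Theorem \ref{thm:A}.

\begin{theorem}\label{thm:B}
For every $c\in[0,\frac13)$ there is a Heterotic soliton on $S^1\times S^3$ with parallel torsion and $\kappa|\varphi|^2=c$ which is not locally homogeneous. For every $k\geq1$, the null solitons with parallel torsion on $S^1\times S^3$ include a family indexed by a manifold of dimension $2k$ in which each isometry class occurs only finitely many times.
\end{theorem}

\noindent
To our knowledge, these are the first compact solutions of the system that are not locally homogeneous. It is then natural to ask whether the torsion of a compact null soliton is automatically parallel. The answer is negative, although part of the structure survives.

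\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $\Phi\in\mathrm{Sl}(3,\mathbb Z)$ be diagonalizable over $\mathbb C$ and of infinite order. The mapping torus $M_\Phi$ of $\Phi\colon T^3\to T^3$ carries a null soliton with $\kappa|\alpha|^2=1$ and $\nabla^g\alpha\ne0$. If $1$ is not an eigenvalue of $\Phi$, then $M_\Phi$ carries no soliton with parallel torsion.
\item If $(g,\alpha)$ is a non-flat null soliton on a compact four-manifold $M$, then $\alpha$ has no zeros, $M$ fibres over $S^1$, and $2\kappa\int_M|\alpha|^4\le3\int_M|\alpha|^2$. The constant $3$ is optimal.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:A} and \ref{thm:B} rest on a study of closed three-manifolds with constant principal Ricci curvatures $(\mu_1,\mu_1,\mu_2)$. Yamato \cite{Yamato} proved that these are locally homogeneous when $\mu_1\ge0$ or $\mu_2\le0$. We show that they are locally homogeneous when $5\mu_1+\mu_2\geq 0$, that this bound is optimal, and that non-homogeneous examples exist throughout the range $-\mu_2\le\mu_1<-\mu_2/5$. The local problem was solved by Kowalski and Sekizawa \cite{Kowalski,KS}, and Bryant \cite{Bryant} has treated it by moving frames and holomorphic data. We claim no priority for the local normal form of Lemma \ref{lem:local}, nor for the mere existence of closed non-homogeneous manifolds with constant principal Ricci curvatures. The surfaces underlying vortex metrics are generalized Ricci surfaces in the sense of Daniel and Zang \cite{DZ}.

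Some questions remain open. We do not classify the solitons with non-parallel torsion, and we do not parametrize all the global solutions of the vortex system. Nor do we settle the existence of three-dimensional solitons with non-constant dilaton, a problem raised in \cite{MMS2}.

\section{The Heterotic soliton system}\label{sec:system}

\subsection{Preliminaries}

All manifolds are connected and without boundary. Put $H=\ast\alpha$ and $H_x(y)=H(x,y,\cdot)^\sharp$. Then $\nabla^\alpha_x=\nabla^g_x-\frac12H_x$, and the curvature of this connection is:
\begin{equation}\label{eq:curv}
R^\alpha_{x,y}=R^g_{x,y}-\tfrac12(\nabla^g_xH)_y+\tfrac12(\nabla^g_yH)_x+\tfrac14[H_x,H_y]\,.
\end{equation}
We regard it as the endomorphism $\mR$ of $\Lambda^2TM$ given by $\langle\mR(x\wedge y),z\wedge w\rangle=g(R^\alpha_{x,y}w,z)$. Here the bivectors $e_i\wedge e_j$, $i<j$, of an orthonormal frame are orthonormal. We write $|\mR|^2=\tr(\mR^*\mR)$ and denote by $\mR^\pm$ the restrictions of $\mR$ to $\Lambda^\pm$. For an endomorphism $Q$ of $\Lambda^2TM$, let $\ric(Q)$ be the symmetric tensor with $\ric(Q)(x,x)=\sum_i\langle Q(x\wedge e_i),x\wedge e_i\rangle$. Then:
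\[
\ric(\mR)=\Ric^g+\tfrac12\alpha\otimes\alpha-\tfrac12|\alpha|^2g\,,
\]
and the quadratic terms of \cite{MMS} are $\mathfrak v(\mR_{\nabla^\alpha}\circ\mR_{\nabla^\alpha})=2\ric(\mR^*\mR)$ and $|\mR_{\nabla^\alpha}|^2_{g,\mathfrak v}=2|\mR|^2$.

The system is invariant under multiplication of $g$ and $\kappa$ by the same constant. \emph{From now on we assume $2\kappa=1$.} The equations become:
\begin{gather}
\ric(\mR+\mR^*\mR)+\nabla^g\varphi=0\,,\qquad \dd\alpha=\varphi\wedge\alpha\,,\label{eq:E}\\
\delta^g\varphi+|\varphi|^2+|\mR|^2=|\alpha|^2\,,\qquad \delta^g\alpha=|\mR^+|^2-|\mR^-|^2\,.\label{eq:D}
\end{gather}
If $M$ is compact and $\alpha=0$, integration of the first equation in \eqref{eq:D} shows that $\varphi=0$ and that $g$ is flat.

\subsection{Reduction to dimension three}

Let $M$ be compact and let $\alpha\neq0$ be parallel, of length $f$. The universal cover of $(M,g)$ is a product $(\R\times N,\dd t^2+h)$ with $\alpha=f\dd t$. Let $\mR^h$ be the curvature operator of $h$.

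\begin{lemma}\label{lem:reduction}
The triple $(g,\varphi,\alpha)$ is a Heterotic soliton if and only if $\varphi=p\,\dd t$ for a constant $p$ and $\frac{f^2}4\mathrm{Id}-\mR^h$ is an orthogonal projection of rank $r=f^2-p^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:curv}, $\mR$ vanishes on $\partial_t\wedge TN$ and equals the symmetric operator $\mR^h-\frac{f^2}4\mathrm{Id}$ on $\Lambda^2TN$. The Hodge operator exchanges these two bundles, so $|\mR^+|=|\mR^-|$ and the second equation in \eqref{eq:D} holds.

The equations $\varphi\wedge\alpha=0$ and $\dd\varphi=0$ say that $\varphi=p(t)\dd t$. The first equation in \eqref{eq:E} then splits as $p'=0$ and $\ric(\mR+\mR^2)=0$. In dimension three $\ric$ is injective on symmetric operators, so the latter means $\mR+\mR^2=0$. Thus $-\mR$ is an orthogonal projection. Its rank is $|\mR|^2$, and the remaining equation reads $p^2+|\mR|^2=f^2$.
\end{proof}

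The leaves of $\ker\alpha$ may be non-compact. The following lemma deals with this.

\begin{lemma}\label{lem:quotient}
$(N,h)$ is the universal Riemannian cover of a compact three-manifold.
\end{lemma}

\begin{proof}
Following Tischler \cite{Tischler}, approximate $\alpha$ uniformly by a closed form with rational periods. We obtain a submersion $M\to S^1$ whose fibres are transverse to $\alpha^\sharp$. The tensor $g-f^{-2}\alpha\otimes\alpha$ restricts to a Riemannian metric on a component $\Sigma$ of a fibre. Let $\hat\Sigma$ be a component of the preimage of $\Sigma$ in $\R\times N$. It is complete and its projection to $N$ is a local isometry. This projection is therefore a covering, and hence an isometry.
\end{proof}

\section{Three-manifolds with constant principal Ricci curvatures}

In this section $(\Sigma,h)$ is a three-manifold with constant principal Ricci curvatures $(\mu_1,\mu_1,\mu_2)$, where $\mu_1\ne\mu_2$, and $N$ is its universal cover. After passing to a finite cover, we may fix a unit eigenvector field $\xi$ for $\mu_2$ and an orientation of $\cH=\xi^\perp$. Let $\eta$ be the dual 1-form of $\xi$ and let $C=\nabla^h\xi|_{\cH}$. The planes containing $\xi$ have curvature $\mu_2/2$, while $\cH$ has curvature $\mu_1-\mu_2/2$. As in \cite[Lemma 4.8]{MMS}, we have:
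\begin{equation}\label{eq:C}
\nabla^h_\xi\xi=0\,,\qquad\tr C=0\,,\qquad\nabla^h_\xi C=0\,,\qquad C^2=-\tfrac{\mu_2}2\mathrm{Id}_\cH\,.
\end{equation}
The first two identities are the contracted Bianchi identity. The other two are the trace-free and scalar parts of the Riccati equation $\nabla^h_\xi C+C^2+\frac{\mu_2}2\mathrm{Id}_\cH=0$, since $C^2$ is scalar when $\tr C=0$.

\subsection{The case $\mu_2\le0$}

The next proposition is known \cite{Yamato,MMS,AM}. We include a short proof of its first part.

\begin{proposition}\label{prop:negative}
Let $\Sigma$ be compact.
\begin{enumerate}
\item If $\mu_2<0$, then $\mu_1=0$ and $N$ is $\Sl$ or $\mathrm E(1,1)$ with a left-invariant metric.
\item If $\mu_2=0<\mu_1$, then $N$ is the product of $\R$ with a round two-sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is \cite[Theorem 3]{AM}, which holds for complete metrics. For (1), put $\sigma=\sqrt{-\mu_2/2}$. On a finite cover there are unit vector fields $X_\pm$ with $CX_\pm=\pm\sigma X_\pm$. By \eqref{eq:C} they are parallel along $\xi$, whence $[\xi,X_\pm]=\mp\sigma X_\pm$.

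A function $\psi$ with $\xi\psi=c\psi$ for a constant $c\neq0$ vanishes, because it is bounded. If $\xi\psi=0$, this applies to $X_\pm\psi$, so $\psi$ is constant. In particular $h(X_+,X_-)$ is constant. Write $[X_+,X_-]=c_0\xi+c_+X_++c_-X_-$. The Jacobi identity gives $\xi c_0=0$ and $\xi c_\pm=\pm\sigma c_\pm$, so $c_\pm=0$ and $c_0$ is constant. Hence $h$ is left-invariant on $N=\Sl$ if $c_0\neq 0$, and on $N=\mathrm E(1,1)$ if $c_0=0$.

By \cite[Theorem 4.3]{Milnor}, the principal Ricci curvatures of a unimodular three-dimensional Lie group have the form $(2m_2m_3,2m_1m_3,2m_1m_2)$. Their product $\mu_1^2\mu_2$ is thus non-negative, and so $\mu_1=0$.
\end{proof}

\subsection{Vortex metrics}

We now assume $\mu_2>0$ and rescale $h$ so that $\mu_2=2$. Define:
\begin{equation}\label{eq:constants}
\lambda=2+\mu_1\,,\qquad\nu=2-\mu_1\,,\qquad\eps=\nu-\lambda=-2\mu_1\,.
\end{equation}
For a complex 1-form $\theta$ we write $v(\theta)=\frac i2\theta\wedge\bar\theta$. For a function $a$ of $z=x+iy$ we write $\dd^ca=a_x\dd y-a_y\dd x$ and $\Delta a=a_{xx}+a_{yy}$.

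\begin{definition}\label{def:vortex}
A \emph{vortex metric} with parameter $\lambda=4-\nu$ is a metric which in local coordinates $(z,\chi)\in\mathbb C\times\R$ has the form:
\begin{equation}\label{eq:model}
h=\tfrac14\big(\dd\chi-\dd^c(a+b)\big)^2+\big|e^a\dd z+\bar s\,e^{b-i\chi}\dd\bar z\big|^2\,,
\end{equation}
where $s(z)$ is holomorphic and the real functions $a(z)$, $b(z)$ satisfy:
\begin{equation}\label{eq:vortex}
\Delta a=-\lambda e^{2a}-\nu|s|^2e^{2b}\,,\qquad\Delta b=-\nu e^{2a}-\lambda|s|^2e^{2b}\,,\qquad u:=|s|^2e^{2b-2a}<1\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:local}
Let $\mu_1\neq2$. A metric has constant principal Ricci curvatures $(\mu_1,\mu_1,2)$ if and only if it is a vortex metric with parameter $\lambda=2+\mu_1$.
\end{lemma}

\begin{proof}
Let $(e_1,e_2)$ be a local oriented orthonormal frame of $\cH$. Put $\omega=e^1+ie^2$, $\varpi=h(\nabla^he_1,e_2)$ and $\gamma=\omega(\nabla^h\xi)$. The structure equations for the prescribed curvature are:
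\begin{equation}\label{eq:cartan}
\begin{aligned}
\dd\omega&=-i\varpi\wedge\omega-\gamma\wedge\eta\,,&\qquad\dd\eta&=\re(\bar\gamma\wedge\omega)\,,\\
\dd\gamma&=-i\varpi\wedge\gamma+\omega\wedge\eta\,,&\dd\varpi&=-(\mu_1-1)v(\omega)-v(\gamma)\,.
\end{aligned}
\end{equation}
We introduce the forms:
\[
\theta_+=\tfrac12(\omega-i\gamma)\,,\qquad\theta_-=\tfrac12(\bar\omega-i\bar\gamma)\,,\qquad A_\pm=\pm\varpi-\eta\,,\qquad v_\pm=v(\theta_\pm)\,.
\]
By \eqref{eq:C}, $\theta_\pm(\xi)=0$ and $\theta_+\wedge\theta_-=-\frac12\big(\tr C+i(1-\det C)\big)v(\omega)=0$. Since $\omega=\theta_++\bar\theta_-$ and $\gamma=i(\theta_+-\bar\theta_-)$, this gives:
\[
v(\omega)=v(\gamma)=v_+-v_-\,,\qquad\re(\bar\gamma\wedge\omega)=2(v_++v_-)\,.
\]
As $v(\omega)$ has no zeros, one of $\theta_\pm$ is everywhere a multiple of the other by a factor of modulus less than one. Changing the sign of $\xi$ exchanges $\theta_+$ and $\bar\theta_-$. We may therefore assume $\theta_-=\tau\theta_+$ with $|\tau|<1$. With these relations, \eqref{eq:cartan} is equivalent to:
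\begin{equation}\label{eq:structure}
\dd\theta_\pm=-iA_\pm\wedge\theta_\pm\,,\qquad\dd A_\pm=-\lambda v_\pm-\nu v_\mp\,.
\end{equation}
Indeed, the left column of \eqref{eq:cartan} is the first pair of equations. The right column reads $\dd\eta=2(v_++v_-)$ and $\dd\varpi=-\mu_1(v_+-v_-)$, which is the second pair.

By \eqref{eq:structure}, $|\theta_+|^2$ descends to the local orbit space of $\xi$. Choose an isothermal coordinate $z$ there, and rotate the frame so that $\theta_+=e^a\dd z$ with $a$ real. Then $(\dd a+iA_+)\wedge\dd z=0$, so $a=a(z)$ and $A_+=\dd^ca$. The closed form $\dd A_-$ also descends, so locally $A_-=\dd^cb-\dd\chi$ for some $b=b(z)$ and some function $\chi$. From $\eta=-\frac12(A_++A_-)$ we get $\dd\chi(\xi)=2$, so $(z,\chi)$ are coordinates. Writing $\theta_-=se^{b+i\chi}\dd z$, the equation for $\dd\theta_-$ becomes $\dd s\wedge\dd z=0$. The equations for $\dd A_\pm$ become \eqref{eq:vortex}, and $h=\eta^2+|\omega|^2$ becomes \eqref{eq:model}.

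Conversely, given $(a,b,s)$, the same expressions for $\theta_\pm$ and $A_\pm$ solve \eqref{eq:structure}, and hence \eqref{eq:cartan}. The first row of \eqref{eq:cartan} identifies the Levi-Civita connection of \eqref{eq:model}, and the second row gives its curvature.
\end{proof}

\begin{remark}\label{rem:invariants}
Replacing $\omega$ by $e^{i\psi}\omega$ changes $\theta_\pm$ to $e^{\pm i\psi}\theta_\pm$ and $A_\pm$ to $A_\pm\mp\dd\psi$. Hence $u=|\tau|^2$, $v_\pm$, $|\theta_\pm|^2$ and the quadratic differential $q=\theta_+\theta_-$ are globally defined, and:
\[
h=\eta^2+|\theta_+|^2+|\theta_-|^2+2\re q\,.
\]
Moreover, $|\dd\eta|=2\frac{1+u}{1-u}$, and $|\theta_+|^2+|\theta_-|^2=\frac12\big(h+h(C\cdot,C\cdot)\big)$ on $\cH$. Thus local isometries preserve $u$ and the transverse conformal structure.
\end{remark}

\subsection{The threshold for local homogeneity}

Let $\mathbb B(k,\varrho)$ be the simply connected homogeneous three-manifold with a unit Killing field which fibres over the simply connected surface of curvature $k$ with bundle curvature $\varrho$. Its vertical planes have curvature $\varrho^2$, and its horizontal planes have curvature $k-3\varrho^2$. For $\varrho>0$ it is the Heisenberg group if $k=0$ and a Berger sphere if $k>0$. For $k>0$, $\mathbb B(k,0)=S^2\times\R$.

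\begin{proposition}\label{prop:positive}
Let $\Sigma$ be compact and $\mu_2>0$. Then one of the following holds:
\begin{enumerate}
\item $N=\mathbb B(\mu_1+\mu_2,\sqrt{\mu_2/2})$.
\item $\mu_1=0$ and $N$ is $\mathrm{SU}(2)$ with a left-invariant metric.
\item $5\mu_1+\mu_2<0$ and $h$ is not locally homogeneous.
\end{enumerate}
If in the third case $\mu_1+\mu_2\ge0$, then $N$ is diffeomorphic to $S^3$.
\end{proposition}

\begin{proof}
Normalize $\mu_2=2$ and write $\theta=\theta_+$, $v=v_+$, $B=A_--A_+$. By \eqref{eq:structure}:
\[
\dd A_+=-Kv\,,\qquad\dd B=-Fv\,,\qquad\text{where}\quad K=\lambda+\nu u\,,\quad F=\eps(1-u)\,.
\]
Differentiating $\theta_-=\tau\theta$ gives the first identity below, and differentiating that identity gives the second:
\[
D\tau:=\dd\tau+iB\tau=\tau_1\theta\,,\qquad D\tau_1:=\dd\tau_1+i(B-A_+)\tau_1=\tau_2\theta-\tfrac12F\tau\bar\theta\,.
\]
Here $\tau_1,\tau_2$ are local complex functions. The 1-forms $\beta_0=\im(\bar\tau D\tau)$ and $\beta_1=\im(\bar\tau_1D\tau_1)$ do not depend on the frame, and they vanish on $\xi$. Using $\dd u=2\re(\bar\tau\tau_1\theta)$ we compute:
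\begin{align*}
\dd\beta_0&=\im(\overline{D\tau}\wedge D\tau)+u\,\dd B=\big(2|\tau_1|^2-Fu\big)v\,,\\
\dd(u\beta_0)&=\big(4u|\tau_1|^2-Fu^2\big)v\,,\\
\dd\beta_1&=\big(2|\tau_2|^2-\tfrac12F^2u-(F-K)|\tau_1|^2\big)v\,.
\end{align*}
If a 1-form $\beta$ vanishes on $\xi$, then $\dd\eta\wedge\beta=0$, and so $\int_\Sigma\eta\wedge\dd\beta=0$. Integrating with respect to the volume form $\eta\wedge v$, the first two identities give:
\begin{equation}\label{eq:int1}
2\int|\tau_1|^2=\int Fu\,,\qquad4\int u|\tau_1|^2=\int Fu^2\,.
\end{equation}
Since $F-K=\eps-\lambda-(\eps+\nu)u$, the third identity together with \eqref{eq:int1} gives:
\begin{equation}\label{eq:int2}
4\int|\tau_2|^2=\int Fu\,\Big(2\eps-\lambda-\tfrac12(3\eps+\nu)u\Big)\,.
\end{equation}

Suppose $u\equiv0$. Then $\gamma=i\omega$, so $\xi$ is Killing with bundle curvature $1$, and the transverse metric has curvature $K=\lambda$. This is case (1).

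Suppose $u\not\equiv0$. By \eqref{eq:int1} we have $\eps\ge0$. If $\eps=0$, then $\tau_1=0$ and $u$ is a positive constant. On $N$ we can choose the frame so that $\tau=\sqrt u$. Then $B=0$ and $A_+=-\eta$, so $\dd\theta=i\eta\wedge\theta$ and $\dd\eta=2(1+u)v$. These are Maurer--Cartan equations of $\mathrm{SU}(2)$, and $h$ has constant coefficients in this coframe. This is case (2).

If $\eps>0$, then $F>0$ and $\nu>0$, so \eqref{eq:int2} forces $2\eps>\lambda$, that is, $5\mu_1+2<0$. If $u$ were constant, $\tau_1$ would vanish, contradicting \eqref{eq:int1}. By Remark \ref{rem:invariants}, this is case (3).

Assume finally that we are in case (3) with $\lambda\ge0$. The metric $\eta^2+(1+u)|\theta|^2$ has $\xi$ as a unit Killing field, and $\dd\eta$ is twice its transverse area form, so it is Sasakian. Its basic first Chern class is represented by $Kv/2\pi$, and $\int\eta\wedge Kv>0$. The second basic cohomology group of a compact Sasakian three-manifold is spanned by $[\dd\eta]$, so this class is positive. A compact Sasakian manifold with positive basic first Chern class admits a metric of positive Ricci curvature \cite{BGN}. By Hamilton's theorem \cite{Hamilton}, $N$ is diffeomorphic to $S^3$.
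\end{proof}

\section{Heterotic solitons with parallel torsion}

\subsection{The classification}

Recall that $2\kappa=1$. The following result is the precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:classification}
Let $M$ be a compact oriented four-manifold. A triple $(g,\varphi,\alpha)$ is a Heterotic soliton with parallel torsion $\alpha\neq0$ if and only if its lift to the universal cover has the form:
\[
(\R\times N,\ \dd t^2+h,\ p\,\dd t,\ f\,\dd t)\,,\qquad f>0\,,\quad f^2=r+p^2\,,
\]
where $p$ and $f$ are constants and $r$, $f$ and $(N,h)$ appear in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l}
$r$ & range & $(N,h)$\\ \hline
$0$ & $f^2>0$ & the round sphere of curvature $f^2/4$\\ \hline
$1$ & $f^2\ge1$ & $\mathbb B(f^2-1,f/2)$\\
$1$ & $f^2=2$ & $\mathrm{SU}(2)$, left-invariant, principal Ricci curvatures $(0,0,1)$\\
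$1$ & $1\le f^2<5/3$ & $S^3$, with $\frac{f^2}4h$ a non-homogeneous vortex metric, $\lambda=4-4/f^2$\\ \hline
$2$ & $f^2=2$ & $\Sl$ or $\mathrm E(1,1)$, left-invariant, principal Ricci curvatures $(0,0,-1)$\\
$2$ & $f^2\ge4$ & $\mathbb B(f^2-3,\sqrt{f^2/4-1})$\\ \hline
$3$ & $f^2\ge3$ & the space form of curvature $f^2/4-1$
\end{tabular}
\end{center}
Each row is realized by a compact soliton for every value of $f$ in its range.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction}, the system holds if and only if $\varphi=p\,\dd t$, $f^2=r+p^2$, and $\mR^h$ has the eigenvalues $f^2/4-1$ and $f^2/4$ with multiplicities $r$ and $3-r$. For $r=0$ and $r=3$ this means constant curvature. In the other cases it means that the principal Ricci curvatures are $(\mu_1,\mu_1,\mu_2)$ with:
\[
\mu_1=\tfrac12f^2-1\,,\qquad\mu_2=\tfrac12f^2\ \ (r=1)\,,\qquad\mu_2=\tfrac12f^2-2\ \ (r=2)\,.
\]
Every entry of the table has the required curvature, by Lemma \ref{lem:local} in the fourth row. Conversely, Lemma \ref{lem:quotient} allows us to apply the results of the previous section.

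If $r=1$, then $\mu_1+\mu_2=f^2-1\ge0$ and $5\mu_1+\mu_2=3f^2-5$. Proposition \ref{prop:positive} and Lemma \ref{lem:local} give the three rows with $r=1$.

If $r=2$, then $\mu_1\ge0$. Proposition \ref{prop:negative} gives the fifth row when $f^2<4$, and $\mathbb B(1,0)$ when $f^2=4$. When $f^2>4$ we have $\mu_1,\mu_2>0$, so only the first case of Proposition \ref{prop:positive} can occur.

The left-invariant metrics of the third and fifth rows are obtained by taking $m_3=0$ and $2m_1m_2=\pm1$ in Milnor's formula. Every homogeneous $N$ in the table has a compact oriented quotient $\Sigma$, which yields a soliton on $S^1\times\Sigma$. For the fourth row, the condition $1\le f^2<5/3$ is equivalent to $0\le\lambda<2\eps$, and existence is the case $m=1$ of Proposition \ref{prop:ode} below.
\end{proof}

\begin{corollary}
A compact Heterotic soliton with parallel torsion is locally homogeneous unless its universal cover is diffeomorphic to $\R\times S^3$ and $\kappa|\varphi|^2<\frac13$. In the Sasakian case of \cite[Theorem 4.9]{MMS}, $N$ is either the Heisenberg group or a non-homogeneous three-sphere.
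\end{corollary}

\subsection{Vortex metrics with a continuous symmetry}

In the rest of this section we assume $0\le\lambda<\nu$, with $\lambda+\nu=4$ and $\eps=\nu-\lambda$.

\begin{proposition}\label{prop:ode}
Let $m\ge1$ be an integer with $m\lambda<2\eps$. There is a vortex metric on $S^3$ with parameter $\lambda$ for which $u$ vanishes exactly along one circle, to order $2m$. In particular, this metric is not locally homogeneous.
\end{proposition}

\begin{proof}
\textbf{Step 1: shooting.} Take $s=1$ and let $a,b$ depend only on the real part $x$ of the complex coordinate $\zeta=x+iy$. The equations in \eqref{eq:vortex} become:
\[
a''=-\lambda e^{2a}-\nu e^{2b}\,,\qquad b''=-\nu e^{2a}-\lambda e^{2b}\,.
\]
For $\ell\in(0,1]$, consider the solution with $a-x\to0$, $b-x\to\log\ell$ and $a',b'\to1$ as $x\to-\infty$. It is obtained near $-\infty$ by applying the contraction principle to the integrated equations, and it depends continuously on $\ell$. Concavity gives $a,b\le x$, so the solution is defined on all of $\R$. We have $(b-a)''=-\eps(e^{2a}-e^{2b})$. Hence for $\ell<1$ the function $b-a$ decreases from $\log\ell$, and so $u\le\ell^2<1$.

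Put $I_+(x)=\int_{-\infty}^xe^{2a}$ and $I_-(x)=\int_{-\infty}^xe^{2b}$. Then $a'=1-\lambda I_+-\nu I_-$ and $b'=1-\nu I_+-\lambda I_-$. Multiplying by $2e^{2a}$ and $2e^{2b}$ respectively, adding and integrating, we obtain:
\begin{equation}\label{eq:energy}
e^{2a}+e^{2b}=2(I_++I_-)-\lambda(I_+^2+I_-^2)-2\nu I_+I_-\,.
\end{equation}
Let $J\subset(0,1]$ be the set of those $\ell$ for which $a'$ is negative somewhere. It is open in $(0,1]$. It contains $\ell=1$, for which $a=b=x-\log(1+e^{2x})$. On $J$, concavity makes $e^{2a}$ and $e^{2b}$ decay exponentially, locally uniformly in $\ell$. The limits $L_\pm=I_\pm(+\infty)$ are thus finite and continuous on $J$. Outside $J$ we have $L_+=\infty$. For $\ell\in J$, put $Y=L_-/L_+\le\ell^2$. Letting $x\to\infty$ in \eqref{eq:energy} gives:
\begin{equation}\label{eq:L}
L_+=\frac{2(1+Y)}{\lambda(1+Y^2)+2\nu Y}\,.
\end{equation}

Let $(\ell_0,1]$ be the component of $J$ containing $1$. We claim that $Y\to0$ as $\ell\downarrow\ell_0$. This is clear if $\ell_0=0$. If $\ell_0>0$, then $L_+\to\infty$ by Fatou's lemma, and the claim follows from \eqref{eq:L}. Since $Y=1$ at $\ell=1$, every value $Y\in(0,1)$ is attained for some $\ell<1$.

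As $x\to+\infty$ we have $a'\to-\sigma$, where $\sigma=\lambda L_++\nu L_--1>0$, and $b'\to-(1+m_Y)\sigma$. By \eqref{eq:L}:
\[
m_Y=\frac{\eps(L_+-L_-)}\sigma=\frac{2\eps(1-Y^2)}{\lambda+2\lambda Y+(2\nu-\lambda)Y^2}\,.
\]
This takes every value in $(0,2\eps/\lambda)$, an interval which is $(0,\infty)$ if $\lambda=0$. We fix $\ell<1$ with $m_Y=m$. The slopes converge exponentially, so $a+\sigma x$ and $b+(m+1)\sigma x$ have finite limits at $+\infty$.

\textbf{Step 2: closing the ends.} Formula \eqref{eq:model} defines a vortex metric on $\R^3\ni(x,y,\chi)$. Assign to the end $x\to-\infty$ the pair $(c,n)=(-1,0)$, and to the end $x\to+\infty$ the pair $(c,n)=(\sigma,m)$. At each end put:
\[
z=e^{-c\zeta}\,,\quad\tilde\chi=\chi+(n+2)cy\,,\quad\tilde a=a+cx-\log|c|\,,\quad\tilde b=b+(n+1)cx-\log|c|\,.
\]
Direct substitution gives:
\begin{gather*}
|\theta_+|^2=e^{2\tilde a}|\dd z|^2\,,\qquad|\theta_-|^2=|z|^{2n}e^{2\tilde b}|\dd z|^2\,,\\
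q=z^ne^{\tilde a+\tilde b+i\tilde\chi}\dd z^2\,,\qquad2\eta=\dd\tilde\chi-\dd^c(\tilde a+\tilde b)\,.
\end{gather*}
Thus $h$ has the form \eqref{eq:model} in the coordinates $(z,\tilde\chi)$, with $s=z^n$. The functions $\tilde a,\tilde b$ are bounded near $z=0$ and solve \eqref{eq:vortex} on the punctured disc. They therefore solve it weakly on the disc and are smooth. We also have $u<1$ at $z=0$.

The translation of $(y,\chi)$ by $2\pi(-1/c,n+2)$ preserves $h$ and fixes $(z,\tilde\chi)$. The two ends give the independent translations $2\pi(1,2)$ and $2\pi(-1/\sigma,m+2)$, which generate a lattice $\Lambda$. At each end, the generator coming from the other end acts on $\mathbb C\times\R$ by a rotation of $z$ and a non-zero translation of $\tilde\chi$. Adding the axis $z=0$ therefore closes that end of $\R\times(\R^2/\Lambda)$ smoothly with a solid torus, whose meridian is the generator of that end. The two meridians form a basis of $\Lambda$, so the resulting manifold is $S^3$. The function $u$ vanishes only on the axis at $+\infty$, where $s=z^m$.
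\end{proof}

\subsection{Vortex metrics with prescribed zeros}

Let $g_0$ be the unit round metric on $S^2\subset\R^3$, with Laplacian $\Delta_0=\operatorname{div}\operatorname{grad}$. Let $G\subset\mathrm{SO}(3)$ be the group of the twelve rotations of a regular tetrahedron.

\begin{proposition}\label{prop:tetra}
Let $\mathcal D$ be a $G$-invariant effective divisor on $S^2$ of degree $n\ge1$, with $n\lambda<2\eps$. There is a vortex metric on $S^3$ with parameter $\lambda$ such that the orbit space of $\xi$ is the Riemann sphere and the zero divisor of $s$ is $\mathcal D$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a fixed point problem.} Let $P(x)=\prod_{p\in\mathcal D}|x-p|^2$, with multiplicities, so that $\Delta_0\log P=-n$ away from $\mathcal D$. Put $A=\pi+\pi n\nu/2\eps$. The hypothesis is equivalent to $\eps A>2\pi n$. Given a positive $G$-invariant function $\rho\in C^{0,1/2}(S^2)$ with $\int\rho=A$, consider the vortex equation:
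\begin{equation}\label{eq:KW}
\Delta_0w=\tfrac n2-\eps\rho\,(1-Pe^{2w})\,.
\end{equation}
After subtracting from $w$ a solution of a Poisson equation, this takes the form $\Delta_0w=Ve^{2w}-c$, with $V\ge0$, $V\not\equiv0$ and $c=(\eps A-2\pi n)/4\pi>0$. It is solved as in \cite[\S10]{KW}. A very negative constant is a subsolution, and a solution of $\Delta_0w=4\pi cV/\!\int\! V-c$ plus a large constant is a supersolution. The solution $w\in C^{2,1/2}$ is unique by the maximum principle, hence $G$-invariant. It depends continuously on $\rho$ by the implicit function theorem.

The function $u=Pe^{2w}$ satisfies $\Delta_0\log u=-2\eps\rho(1-u)$ away from $\mathcal D$. The strong maximum principle gives $u<1$. Integrating \eqref{eq:KW} gives $\int\rho u=A-2\pi n/\eps$, and therefore $\int(\lambda+\nu u)\rho=4\pi$. We may thus define $\phi$ and $T(\rho)$ by:
\[
\Delta_0\phi=1-(\lambda+\nu u)\rho\,,\qquad\int\phi=0\,,\qquad T(\rho)=\frac{Ae^{2\phi}}{\int e^{2\phi}}\,.
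\]

\textbf{Step 2: estimates.} We use the Jensen argument of Brezis and Merle \cite{BM}, improved by the symmetry. Let $\mathfrak m$ be the $G$-invariant probability measure with density $(\lambda+\nu u)\rho/4\pi$. Green's formula reads $\phi(x)=c_0-2\int\log|x-y|\,\dd\mathfrak m(y)$, with a universal constant $c_0$. Averaging the kernel over $G$ and applying Jensen's inequality, we get:
\[
e^{3\phi(x)}\le e^{3c_0}\int\prod_{\Gamma\in G}|x-\Gamma y|^{-1/2}\,\dd\mathfrak m(y)\,.
\]
Stabilizers in $G$ have order at most three. By compactness, there is a fixed radius such that every ball of that radius contains $\Gamma y$ for at most three elements $\Gamma$. The product is therefore bounded by a constant times $\sum_\Gamma|x-\Gamma y|^{-3/2}$, whose integral in $x$ is finite and independent of $y$. Since also $\int e^{2\phi}\ge4\pi$, we obtain $\|T(\rho)\|_{L^{3/2}}\le c_1$, with $c_1$ independent of $\rho$.

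Suppose now that $\|\rho\|_{L^{3/2}}\le c_1$. Since $0\le\lambda+\nu u\le4$, the function $\phi$ is bounded in $W^{2,3/2}\subset C^{0,2/3}$. Hence $T(\rho)\ge c_2>0$ and $\|T(\rho)\|_{C^{0,2/3}}\le c_3$, with constants independent of $\rho$.

The $G$-invariant functions of integral $A$ which obey these three bounds form a non-empty compact convex subset of $C^{0,1/2}$, and $T$ maps it continuously into itself. Schauder's theorem yields a fixed point $\rho$. Both $\rho$ and $w$ are smooth by elliptic regularity.

\textbf{Step 3: the three-manifold.} The metric $\rho g_0$ has Gauss curvature $\lambda+\nu u$. In a complex chart, choose a holomorphic function $s$ with divisor $\mathcal D$ and write $\rho g_0=e^{2a}|\dd z|^2$ and $u=|s|^2e^{2b-2a}$. Then $a$ and $b$ are smooth and solve \eqref{eq:vortex}.

Let $\mathcal L=K_{S^2}^2(-\mathcal D)$ be the line bundle of quadratic differentials vanishing on $\mathcal D$. The formula $\|s\,\dd z^2\|=e^{-a-b}$ defines a Hermitian metric on $\mathcal L$, independent of the choices. Its unit circle bundle is parametrized by $q=se^{a+b+i\chi}\dd z^2$, and its Chern connection form is $i(\dd\chi-\dd^c(a+b))=2i\eta$. Hence $\eta$, $q$, $|\theta_+|^2=\rho g_0$ and $|\theta_-|^2=u\rho g_0$ are globally defined on the circle bundle, and so is the metric \eqref{eq:model}. Since $\deg\mathcal L=-4-n$, the circle bundle is a lens space. We lift the metric to its universal cover $S^3$.
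\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $p^2=2c$ and $f^2=1+p^2<5/3$. The first assertion follows from the fourth row of Theorem \ref{thm:classification} and Proposition \ref{prop:ode}.

For null solitons with $r=1$ we have $\lambda=0$, so Proposition \ref{prop:tetra} imposes no bound on the degree. The sums of $k$ distinct free $G$-orbits form a manifold of dimension $2k$. For each such divisor choose a metric as in that proposition, and form the corresponding soliton on $S^1\times S^3$.

An isometry between two of these solitons induces an isometry of their factors $S^3$. By Remark \ref{rem:invariants}, it induces a conformal diffeomorphism $\Psi$ of $S^2$, possibly orientation-reversing, which maps one divisor $\mathcal D$ to the other. Then $\Psi^{-1}G\Psi$ is a subgroup of the stabilizer of $\mathcal D$ in the conformal group. This stabilizer is finite, and so is the normalizer of $G$. Hence, for a given $\mathcal D$, there are only finitely many possibilities for $\Psi$.
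\end{proof}

\section{Null Heterotic solitons with non-parallel torsion}

We keep the normalization $2\kappa=1$ and set $\varphi=0$.

\subsection{Solitons on torus bundles}

\begin{lemma}\label{lem:sol}
Let $a_1,a_2,a_3$ be real numbers with $\sum a_i=0$ and $\sum a_i^2=1$. Then:
\[
g=\dd t^2+\sum_{i=1}^3e^{2a_it}\dd x_i^2\,,\qquad\alpha=\sqrt2\,\dd t\,,
\]
is a null Heterotic soliton on $\R^4$, and $\nabla^g\alpha\neq0$.
\end{lemma}

\begin{proof}
Put $e^0=\dd t$, $e^i=e^{a_it}\dd x_i$ and $c=1/\sqrt2$, and let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The connection forms of $\nabla^\alpha$ are $\omega^i_{\ 0}=a_ie^i$ and $\omega^j_{\ k}=c\,e^i$. Its curvature forms are:
\[
\Omega^0_{\ i}=-a_i^2\,e^0\wedge e^i+c(a_j+a_k)\,e^j\wedge e^k\,,\qquad\Omega^j_{\ k}=ca_i\,e^0\wedge e^i-(a_ja_k+c^2)\,e^j\wedge e^k\,.
\]
The hypotheses give $a_j+a_k=-a_i$, $a_ja_k+c^2=a_i^2$ and $\sum a_i^4=\frac12$. Hence $\mR$ preserves the plane $\Pi_i$ spanned by $e_0\wedge e_i$ and $e_j\wedge e_k$, and acts on it by the matrix:
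\[
\begin{pmatrix}-a_i^2&-ca_i\\ca_i&-a_i^2\end{pmatrix}.
\]
In particular, $\mR^*\mR=(a_i^4+\frac12a_i^2)\,\mathrm{Id}$ on $\Pi_i$. Summing over $i$, we find:
\[
\ric(\mR)=-g\,,\qquad\ric(\mR^*\mR)=g\,,\qquad|\mR^+|^2=|\mR^-|^2=1\,.
\]
Since $\dd\alpha=0$, $\delta^g\alpha=-\sqrt2\sum a_i=0$ and $|\alpha|^2=2$, equations \eqref{eq:E} and \eqref{eq:D} hold. Finally, $\nabla^g\alpha=\sqrt2\sum a_i\,e^i\otimes e^i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (1)]
The eigenvalues of $\Phi$ are not all of modulus one. Otherwise its powers would form a bounded, hence finite, set of integer matrices. Their moduli can thus be written as $e^{-La_i}$, with $L>0$ and $a_i$ as in Lemma \ref{lem:sol}. In suitable linear coordinates $\Phi=O\cdot\mathrm{diag}(e^{-La_i})$, where $O\in\mathrm{SO}(3)$ commutes with $\mathrm{diag}(a_i)$. The map $(t,x)\mapsto(t+L,\Phi x)$ and the translations in $x$ preserve $g$, $\alpha$ and the orientation. The soliton therefore descends to $M_\Phi$.

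Suppose that $1$ is not an eigenvalue of $\Phi$, so that $b_1(M_\Phi)=1$. A soliton with parallel torsion on $M_\Phi$ would carry a non-zero parallel 1-form: either $\alpha$ or, if $\alpha=0$ and $g$ is flat, a harmonic form. The periods of this form are discrete, so $M_\Phi$ is the mapping torus of an isometry of a compact leaf $\Sigma$. The group $\pi_1(\Sigma)$ is the kernel $\mathbb Z^3$ of $\pi_1(M_\Phi)\to H_1(M_\Phi,\mathbb Z)/\text{torsion}$, and the isometry acts on it by $\Phi^{\pm1}$. The isometry group of $\Sigma$ is compact, so some power of the isometry is isotopic to the identity. Then $\Phi$ has finite order, a contradiction.
\end{proof}

\begin{remark}
If $\Phi$ has a real eigenvalue greater than one and two non-real eigenvalues, then $M_\Phi$ is the smooth manifold underlying an Inoue surface \cite{Inoue}. These manifolds therefore carry null solitons, but no solitons with parallel torsion.
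\end{remark}

\subsection{General compact null solitons}

\begin{proof}[Proof of Theorem \ref{thm:C} (2)]
By \eqref{eq:D} we have $|\mR|=|\alpha|$ and $|\dd H|=|\delta^g\alpha|\le|\alpha|^2$. Since $g$ is not flat, $\alpha\not\equiv0$. Take the cyclic sum of \eqref{eq:curv} and use the first Bianchi identity for $R^g$. For unit vectors $x,y,z,w$ this gives:
\[
\sum_{\mathrm{cyc}(x,y,z)}g(R^\alpha_{x,y}z,w)=-(\nabla^g_wH)(x,y,z)-\dd H(x,y,z,w)+O(|\alpha|^2)\,.
\]
It follows that $|\nabla^g\alpha|\le c\,(|\alpha|+|\alpha|^2)$ for a universal constant $c$. By Gronwall's lemma along curves, $\alpha$ has no zeros. Since $\alpha$ is closed, Tischler's theorem \cite{Tischler} shows that $M$ fibres over $S^1$. In particular, its Euler characteristic vanishes.

Write $\mR=\mR_0+\mR_1$, where $\mR_0$ commutes and $\mR_1$ anticommutes with the Hodge operator. The Chern--Gauss--Bonnet formula for the metric connection $\nabla^\alpha$ gives $\int_M(|\mR_0|^2-|\mR_1|^2)=0$. Hence $\int_M|\mR_0|^2=\frac12\int_M|\alpha|^2$. The trace of \eqref{eq:E} gives $\tr\mR_0=\tr\mR=-|\alpha|^2$, and so $|\mR_0|^2\ge\frac16|\alpha|^4$. We conclude that $\int_M|\alpha|^4\le3\int_M|\alpha|^2$. Equality holds for the hyperbolic solitons of \cite{MMS}, which have $|\alpha|^2=3$.
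\end{proof}

\end{document}
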